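\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[a4paper,margin=1.35in]{geometry}
\usepackage[T1]{fontenc}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cantor}{{}^\omega 2}
\newcommand{\Space}{{}^\omega\Omega}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\stem}{stem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Definable selectors for ideals via an open map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\"uller, Schlicht, Schrittesser and Weinert proved by forcing that
representatives of $F_\sigma$ sets modulo countable sets cannot be chosen
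in a Baire measurable way. We give a short topological proof. It combines
the Kuratowski--Ulam theorem with the fact that one explicit map is open,
and it covers selectors with projective values as soon as all projective
sets have the Baire property.

We also give a direct proof of their density theorem for strongly linked
tree ideals.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a $\sigma$-ideal on $\Space$, where $\Omega$ is $2$ or $\omega$,
and write $A=_I B$ if $A\triangle B\in I$. A \emph{selector for $=_I$} on a
family of sets is a map $D$ such that, for $A$ and $B$ in the family,
$D(A)=_I A$, and $A=_I B$ implies $D(A)=D(B)$. The classical example comes
from Lebesgue's density theorem: passing from a measurable set to its
density points is a selector for the null ideal. M\"uller, Schlicht,
Schrittesser and Weinert \cite{MSSW} investigated which other ideals have
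definable selectors, and obtained a positive and a negative result.

The positive result concerns the ideal $I=I_\PP$ of a tree forcing $\PP$
(the terminology is recalled in Section~\ref{s.tree}). Following
\cite{MSSW}, let $D_I(A)$ consist of those $x\in\Space$ such that for all
sufficiently large $n$,
\begin{equation}\label{e.density}
[T]\cap A\notin I\quad\text{for every $T\in\PP$ with $\stem(T)=x\res n$.}
\end{equation}

\begin{theorem}[{\cite[Theorem 1.2]{MSSW}}]\label{t.density}
If $\PP$ is a strongly linked tree forcing and $I=I_\PP$, then $D_I$ is a
selector for $=_I$ on the $\PP$-measurable sets.
\end{theorem}

The negative result is the harder one, and it is our main subject. The
codes in its statement are described in Section~\ref{s.codes}.

\begin{theorem}[{\cite[Theorems 1.3 and 5.5]{MSSW}}]\label{t.borel}
Let $I$ be the ideal of countable sets.
\begin{enumerate}[label={\upshape(\arabic*)},leftmargin=2pc]
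\item No Baire measurable function from $F_\sigma$-codes to Borel codes
induces a selector for $=_I$.
\item No universally Baire measurable function from Borel codes to Borel
codes induces a selector for $=_I$ on the Borel subsets of $\Space$.
\end{enumerate}
\end{theorem}

The same proof gives the next statement. It contains
\cite[Theorem 1.4]{MSSW}, since projective determinacy implies its
hypothesis \cite[38.17]{Ke}.

\begin{theorem}\label{t.proj}
If all projective sets have the Baire property, then both parts of
Theorem~\ref{t.borel} hold for functions whose values are projective codes.
\end{theorem}

The proof of Theorem~\ref{t.borel} in \cite[Section 5.2]{MSSW} forces over
a countable elementary submodel. Kanovei found another version of the
proof. I know it only from the account in \cite{MSSW}, according to which
the two arguments share some features. Kanovei also showed that
$\mathbf{\Delta}^0_2$ sets do admit a definable selector modulo countable
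sets \cite{Ka}, so $F_\sigma$ is the optimal level; see also \cite{KL} on
this equivalence relation.

\subsection*{What is simplified}
We keep the underlying idea of \cite{MSSW}. If a point $z$ is deleted from
one term of a generic sequence of closed sets, then that term falls into
countably many closed pieces, and what is left can be coded by another
generic sequence. A selector cannot tell the two sequences apart, although
it ought to accept $z$ for the first and reject $z$ for the second.

In \cite{MSSW} the pieces are separate terms of the second sequence. They
are located by a recursive search along a Cohen real, and most of the proof
goes into showing that this search defines a projection of forcings on a
suitable dense set. The new step here is to \emph{take the union of the
$n$th piece with the $n$th remaining term}. This gives the map
\eqref{e.map}, whose openness is checked by writing down a preimage. The
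search disappears, and no models, names, absoluteness or perfect set
theorem are needed. Nothing from \cite{MSSW} is assumed.

\subsection*{Structure of the paper}
Section~\ref{s.codes} fixes notation and lists the textbook facts we use.
Theorem~\ref{t.density} is proved in Section~\ref{s.tree}.
Section~\ref{s.countable}, which is independent of Section~\ref{s.tree},
proves Theorems~\ref{t.borel} and~\ref{t.proj}. Section~\ref{s.open}
recalls two questions.

\section{Trees and codes}\label{s.codes}

We write $N_s$ for the basic open set determined by a finite sequence $s$,
and $[T]$ for the set of branches of a tree $T$. The tree $T_s$ consists of
the nodes of $T$ comparable with $s$, and $\stem(T)$ is the longest node of
$T$ comparable with all its nodes. If $R$ is a set of pairs, then
$R_c=\{z\mid (c,z)\in R\}$. We view $\Cantor$ as a closed subset of
$\Space$.

For $A\subseteq\Cantor$ and $m\in\omega$, let
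$A^{(m)}=\bigcup_{z\in A}N_{z\res m}\subseteq\Cantor$. If $W$ is a union of
sets $N_s$ with $|s|=m$, then
\begin{equation}\label{e.hull}
(A\cup B)^{(m)}=A^{(m)}\cup B^{(m)}
\qquad\text{and}\qquad
(A\cap W)^{(m)}=A^{(m)}\cap W.
\end{equation}
Let $\cK$ be the Polish space of nonempty closed subsets of $\Cantor$, or
equivalently of nonempty pruned binary trees. The open sets
$\{L\mid L^{(m)}=K^{(m)}\}$, for $m\in\omega$, form a neighborhood base at
$K\in\cK$.

\begin{definition}
The space of \emph{$F_\sigma$-codes} is the product $\cC=\cK^\omega$. A
code $c=\langle c_n\mid n\in\omega\rangle$ stands for the set
$B_c=\bigcup_n c_n$.
\end{definition}

For Borel subsets of $\Space$ we use a standard coding
\cite[35.B]{Ke}, with set of codes $\cB$. Only two of its properties
matter. There is an analytic set $P$ such that each $y\in\cB$ codes the set
$B_y=P_y$, and there is a continuous map $\iota\colon\cC\to\cB$ with
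$B_{\iota(c)}=B_c$.\footnote{In \cite{MSSW}, $F_\sigma$-codes are regarded
as Borel codes, so $\iota$ is the inclusion.} A \emph{projective code} is a
pair $(n,y)$. It stands for $B_{(n,y)}=(P^n)_y$, where $P^n$ is a fixed
universal $\mathbf{\Sigma}^1_n$ set. A function $F$ between codes
\emph{induces} $D$ if $B_{F(y)}=D(B_y)$ for all $y$ in its domain.

A set is \emph{universally Baire} if its preimage under every continuous
map from a topological space has the Baire property. A function is
\emph{Baire measurable} if preimages of open sets have the Baire property,
and \emph{universally Baire measurable} if they are universally Baire.

We use the Baire category theorem and the following classical facts about
Polish spaces.
\begin{enumerate}[label={\upshape(F\arabic*)},leftmargin=2.6pc]
\item\label{f.ku} (Kuratowski--Ulam) If a subset $R$ of a product of two
spaces has the Baire property and $R_c$ is meager for comeager many $c$,
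then $R$ is meager \cite[8.41]{Ke}.
\item\label{f.cont} A Baire measurable function has a continuous
restriction to some dense $G_\delta$ set \cite[8.38]{Ke}.
\item\label{f.an} Analytic sets have the Baire property \cite[21.6]{Ke}.
\item\label{f.gen} For comeager many $c\in\cC$, every $c_n$ is perfect and
nowhere dense.
\end{enumerate}
For \ref{f.gen}, note that for each $s$ the conditions ``$K\cap N_s$ is not
a singleton'' and ``$N_s\not\subseteq K$'' define open subsets of $\cK$.
These are dense, as they contain all clopen and all finite $K$,
respectively.

\begin{remark}
The trees in an $F_\sigma$-code are not explicitly required to be pruned in
\cite{MSSW}. The space $\cC$ is the one that corresponds to the forcing
used there, and some such convention is necessary. Among all subtrees of
${}^{<\omega}2$ the finite ones form a dense open set, so comeager many
sequences of arbitrary trees code $\emptyset$, and the axiom of choice
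would yield a selector that is constant on a comeager set. On the other
hand, one may freely admit $\emptyset$ as an isolated point of $\cK$. The
only change below is that the code $c$ in Lemma~\ref{l.fiber} is then
chosen in the open set where $c_0\neq\emptyset$.
\end{remark}

\section{Tree ideals}\label{s.tree}

We recall the definitions from \cite{Ik,MSSW}. A \emph{tree forcing} is a
set $\PP$ of perfect subtrees of ${}^{<\omega}\Omega$, ordered by
inclusion, which contains the full tree and contains $T_s$ whenever
$s\in T\in\PP$. In this section, all trees range over $\PP$.

\begin{definition}
Let $\PP$ be a tree forcing and $A\subseteq\Space$.
\begin{enumerate}[label={\upshape(\alph*)},leftmargin=2pc]
\item $A$ is \emph{$\PP$-nowhere dense} if the trees $S$ with
$[S]\cap A=\emptyset$ are dense in $\PP$. Such sets generate the
$\sigma$-ideal $I_\PP$.
\item $S$ \emph{decides} $A$ if $[S]\setminus A\in I_\PP$ or
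$[S]\cap A\in I_\PP$. The set $A$ is \emph{$\PP$-measurable} if the trees
deciding it are dense in $\PP$.
\item $\PP$ is \emph{strongly linked} if $S$ and $T$ are compatible
whenever $\stem(T)$ is a node of $S$ extending $\stem(S)$.
\end{enumerate}
\end{definition}

We compute $D_I(A)$ directly on each tree that decides $A$. The individual
ingredients occur in \cite[Section 4]{MSSW}, partly following \cite{Ik}.
Arranged in this way, they make the stem property and the criterion by
compatibility and positivity used there unnecessary.

\begin{proof}[Proof of Theorem~\ref{t.density}]
Condition \eqref{e.density} depends only on the $=_I$-class of $A$. So we
need only show that $D_I(A)=_I A$ when $A$ is $\PP$-measurable.

First, $[T]\notin I$ for every $T$. Indeed, given $\PP$-nowhere dense sets
$A_n$, choose $T\geq T^0\geq T^1\geq\cdots$ with $[T^n]\cap A_n=\emptyset$
and $|\stem(T^n)|\geq n$. The union of the stems is a branch of every
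$T^n$, so it lies in $[T]\setminus\bigcup_n A_n$.

Now suppose that $S$ decides $A$, and let $x\in[S]$.
\begin{itemize}[leftmargin=2pc]
\item Assume $[S]\setminus A\in I$. If $n\geq|\stem(S)|$ and
$\stem(T)=x\res n$, then there is some $Q\leq S,T$. Since $[Q]\notin I$ and
$[Q]\subseteq([T]\cap A)\cup([S]\setminus A)$, we get $[T]\cap A\notin I$.
Thus $x\in D_I(A)$.
\item Assume $[S]\cap A\in I$. For each $m$, the tree $S_{x\res m}$ has
stem $x\res n$ for some $n\geq m$, and it violates \eqref{e.density}. Thus
$x\notin D_I(A)$.
\end{itemize}
In both cases $[S]\cap(A\triangle D_I(A))\in I$.

Take a maximal antichain $\mathcal A$ in $\PP$ consisting of trees that
decide $A$. It is countable, because trees with the same stem are
compatible. The complement of $\bigcup_{S\in\mathcal A}[S]$ is
$\PP$-nowhere dense, because every tree is compatible with a member of
$\mathcal A$. Hence $A\triangle D_I(A)\in I$.
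\end{proof}

\section{The ideal of countable sets}\label{s.countable}

\subsection{Selectors and the Baire property}

Both negative results follow from a statement about the membership relation
of a selector. It requires invariance only under changing a single point.

\begin{theorem}\label{t.main}
Suppose that $R\subseteq\cC\times\Cantor$ satisfies, for all $c,d\in\cC$:
\begin{enumerate}[label={\upshape(\alph*)},leftmargin=2pc]
\item\label{i.close} $R_c\triangle B_c$ is countable.
\item\label{i.inv} If $B_c\triangle B_d$ has at most one element, then
$R_c=R_d$.
\end{enumerate}
Then $R$ does not have the Baire property.
\end{theorem}

We compare the Polish space $\cC\times\Cantor$ with its closed subspace
\[
Y=\{(c,z)\in\cC\times\Cantor\mid z\in c_0\}.
\]
If $R$ has the Baire property, then \ref{i.close} makes it meager in the
first space and nonmeager in the second. To see that this is impossible, we
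define an open map from the second space to the first which, by
\ref{i.inv}, respects $R$.

For $z\in\Cantor$, the clopen sets
$U_n(z)=N_{z\res n}\setminus N_{z\res(n+1)}$ partition
$\Cantor\setminus\{z\}$. Define $h\colon Y\to\cC\times\Cantor$ by
\begin{equation}\label{e.map}
h(c,z)=(c^z,z),\qquad\text{where}\quad
c^z_n=c_{n+1}\cup\bigl(c_0\cap U_n(z)\bigr).
\end{equation}
The pieces $c_0\cap U_n(z)$ have union $c_0\setminus\{z\}$, so
\begin{equation}\label{e.onepoint}
B_{c^z}\cup\{z\}=B_c.
\end{equation}

\begin{lemma}\label{l.open}
The map $h$ is continuous and open. Hence preimages of meager sets under
$h$ are meager in $Y$.
\end{lemma}

\begin{proof}
Fix $(c,z)\in Y$ and $m\in\omega$. Write $W_n=c_n^{(m)}$ and $U_n=U_n(z)$.
For $n<m$, the set $U_n$ depends only on $z\res m$ and is a union of sets
$N_s$ with $|s|=m$. Let
\begin{align*}
V&=\{(e,w)\in Y\mid w\in N_{z\res m}\text{ and }
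e_n^{(m)}=W_n\text{ for all }n\leq m\},\\
V'&=\{(d,w)\in\cC\times N_{z\res m}\mid
d_n^{(m)}=W_{n+1}\cup(W_0\cap U_n)\text{ for all }n<m\}.
\end{align*}
By \eqref{e.hull}, $h[V]\subseteq V'$. As $m$ varies, $V$ and $V'$ run
through neighborhood bases at $(c,z)$ and $h(c,z)$. So $h$ is continuous,
and for openness it suffices to show that $V'\subseteq h[V]$.

Given $(d,w)\in V'$, define closed sets
\[
e_0=\{w\}\cup\bigcup_{n<m}(d_n\cap W_0\cap U_n),
\qquad
e_{n+1}=\begin{cases}
d_n\cap W_{n+1}&\text{if }n<m,\\
d_n&\text{if }n\geq m.
\end{cases}
\]
By \eqref{e.hull} we have $e_{n+1}^{(m)}=W_{n+1}$ for $n<m$, and
\[
e_0^{(m)}=N_{z\res m}\cup\bigcup_{n<m}(W_0\cap U_n)=W_0,
\]
where the last equality uses $z\in c_0$. Thus every $e_n$ is nonempty and
$(e,w)\in V$. For $n<m$,
\[
e^w_n=d_n\cap\bigl(W_{n+1}\cup(W_0\cap U_n)\bigr)=d_n\cap d_n^{(m)}=d_n.
\]
For $n\geq m$ we have $e_0\cap U_n(w)=\emptyset$, so again $e^w_n=d_n$.
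Hence $h(e,w)=(d,w)$.

Finally, the preimage of a closed nowhere dense set is closed by
continuity, and has empty interior by openness.
\end{proof}

The second lemma is an instance of the easy half of the Kuratowski--Ulam
theorem for open maps \cite[Theorem A.1]{MT}. We include the usual
argument.

\begin{lemma}\label{l.fiber}
If $M\subseteq Y$ is meager in $Y$, then $c_0\setminus M_c$ is uncountable
for some $c\in\cC$.
\end{lemma}

\begin{proof}
The projection $p\colon Y\to\cC$ is continuous. It is also open, since for
open $O\subseteq\cC$ it sends $Y\cap(O\times N_s)$ to the open set
$\{c\in O\mid c_0\cap N_s\neq\emptyset\}$.

Choose dense open sets $G^k\subseteq Y$ with
$M\cap\bigcap_k G^k=\emptyset$, and let $Y^s=Y\cap(\cC\times N_s)$. Then
$p[Y^s\cap G^k]$ is an open set which is dense in $p[Y^s]$, so
$p[Y^s]\setminus p[Y^s\cap G^k]$ is nowhere dense. By \ref{f.gen}, there is
some $c$ outside these countably many nowhere dense sets such that $c_0$ is
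perfect. For this $c$, every $N_s$ that meets $c_0$ meets each section
$(G^k)_c$. These sections are therefore dense open subsets of $c_0$. So
$c_0\setminus M_c$ is comeager in the nonempty perfect set $c_0$, and hence
uncountable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Suppose that $R$ has the Baire property. By \ref{f.gen} and \ref{i.close},
$R_c$ is meager for comeager many $c$, so $R$ is meager by \ref{f.ku}. By
\eqref{e.onepoint} and \ref{i.inv}, we have $R_{c^z}=R_c$ for all
$(c,z)\in Y$, and therefore
\[
R\cap Y=h^{-1}[R].
\]
This set is meager in $Y$ by Lemma~\ref{l.open}. Now Lemma~\ref{l.fiber}
gives a code $c$ such that $c_0\setminus R_c$ is uncountable. Since
$c_0\subseteq B_c$, this contradicts \ref{i.close}.
\end{proof}

\subsection{Selectors with Borel or projective values}

\begin{proof}[Proof of Theorems~\ref{t.borel} and~\ref{t.proj}]
For part (1), suppose that a Baire measurable function $F$ on $\cC$ induces
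a selector. We allow its values to code subsets of $\Space$ for either
choice of $\Omega$. The set
\[
R=\{(c,z)\in\cC\times\Cantor\mid z\in B_{F(c)}\}
\]
satisfies \ref{i.close} and \ref{i.inv} of Theorem~\ref{t.main}. By
\ref{f.cont}, there is a dense $G_\delta$ set $G\subseteq\cC$ such that
$F\res G$ is continuous. Let $R'=R\cap(G\times\Cantor)$, so that
$R\setminus R'$ is meager.

If the values of $F$ are Borel codes, then $R'$ is the preimage of $P$
under the continuous map $(c,z)\mapsto(F(c),z)$ on $G\times\Cantor$. So
$R'$ is analytic, and has the Baire property by \ref{f.an}. If the values
are projective codes, split $G$ into countably many relatively clopen sets
according to the first coordinate of $F(c)$. The same reasoning shows that
$R'$ is a countable union of projective sets, so it has the Baire property
under the hypothesis of Theorem~\ref{t.proj}. In either case $R$ has the
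Baire property, contrary to Theorem~\ref{t.main}.

For part (2), if a universally Baire measurable function $F$ on $\cB$
induces a selector, then $F\circ\iota$ is a Baire measurable function on
$\cC$ that induces a selector. This has just been ruled out.
\end{proof}

\begin{remark}
In \cite[Section 5.2]{MSSW}, selectors with projective values are also
excluded under internal projective Cohen absoluteness. This says that
$H_{\omega_1}^{M[x]}\prec H_{\omega_1}$ for all sufficiently large regular
$\theta$, countable $M\prec H_\theta$ and Cohen reals $x$ over $M$. As
observed there, it implies the hypothesis of Theorem~\ref{t.proj}. Indeed,
if $A$ is projective with parameters in $M$ and $x$ is Cohen over $M$, then
$x\in A$ holds exactly if some $x\res n$ forces this over $M$. So $A$
agrees with an open set on a comeager set.
\end{remark}

\begin{remark}
The proof of Theorem~\ref{t.main} works in $\mathsf{ZF}+\mathsf{DC}$. If in
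addition every set of reals has the Baire property, there is thus no
selector at all for $F_\sigma$ sets modulo countable sets, whatever its
values. This recovers the result of \cite{MSSW} for Solovay's model.
\end{remark}

\section{Open problems}\label{s.open}

The argument above does not settle the following two questions. The first
was raised in \cite{MSSW}.

\begin{question}
Does the $K_\sigma$-ideal on Baire space admit a Baire measurable selector
whose values are Borel sets?
\end{question}

The second comes from a problem of Kanovei \cite{Ka}. It amounts to
dropping the requirement that a representative belongs to the class it
represents, which entered our proof as condition \ref{i.close}.

\begin{question}
In Solovay's model, is there a reduction of equality modulo countable sets
on $F_\sigma$ sets to equality of Borel sets that is definable from reals
and ordinals?
\end{question}

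\begin{thebibliography}{MSSW22}

\bibitem[Ike10]{Ik}
D.~Ikegami, \emph{Forcing absoluteness and regularity properties},
Ann. Pure Appl. Logic \textbf{161} (2010), 879--894.

\bibitem[Kan19]{Ka}
V.~Kanovei, \emph{Definable selector for $\mathbf{\Delta}^0_2$ sets modulo
countable}, preprint, 2019, arXiv:1910.00926.

\bibitem[KL20]{KL}
V.~G.~Kanovei and V.~A.~Lyubetsky, \emph{On the equality relation modulo a
countable set}, Math. Notes \textbf{108} (2020), 615--616.

\bibitem[Kec95]{Ke}
A.~S.~Kechris, \emph{Classical descriptive set theory}, Graduate Texts in
Mathematics, vol.~156, Springer, New York, 1995.

\bibitem[MT13]{MT}
J.~Melleray and T.~Tsankov, \emph{Generic representations of abelian groups
and extreme amenability}, Israel J. Math. \textbf{198} (2013), 129--167.

\bibitem[MSSW22]{MSSW}
S.~M\"uller, P.~Schlicht, D.~Schrittesser and T.~Weinert, \emph{Lebesgue's
density theorem and definable selectors for ideals}, Israel J. Math.
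\textbf{249} (2022), 501--551. Numbering refers to arXiv:1811.06489.

\end{thebibliography}

\end{document}
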